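\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mcg}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mo}{\mathcal{M}}
\newcommand{\rep}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of ergodicity for the modular action in genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
March\'e and Wolff proved that the mapping class group of the closed surface
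of genus $2$ is ergodic on the $\mathrm{PSL}_2(\R)$-characters of Euler class
$1$, on those of Euler class $-1$, and on one of two invariant open sets in
Euler class $0$. They also answered Bowditch's question on these three sets.
We give short, elementary proofs of both theorems. The non-hyperbolic curve is
found by a single descent on the trace of a separating curve. Ergodicity is
obtained by removing the variables of an invariant function, one handle at a
time.
\end{abstract}

\maketitle

\section{Introduction and statements}

Let $\Sigma$ be the closed oriented surface of genus $2$, with fundamental
group
\[
\Gamma=\langle a,b,a',b'\mid [a,b]=[a',b']\rangle,
\qquad [a,b]=aba^{-1}b^{-1}.
\]
Put $G=\mathrm{PSL}_2(\R)$ and $\rep=\operatorname{Hom}(\Gamma,G)$, and let
$\rep_{ne}\subset\rep$ consist of the non-elementary (that is, Zariski dense)
representations. The quotient $\mo=\rep_{ne}/G$ is a symplectic manifold of
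dimension $6$ \cite{Go84}. The Euler class $\eu$ divides it into open sets
$\mo^k$, $|k|\le2$, each invariant under the mapping class group
$\mcg(\Sigma)$. The Fuchsian representations make up $\mo^{\pm2}$
\cite{Go88}. Goldman conjectured that the action is ergodic on the
non-Fuchsian components \cite{Go06}. Bowditch asked whether a non-Fuchsian
representation must have a \emph{non-hyperbolic curve}, meaning an essential
simple closed curve whose image is not hyperbolic \cite[Question C]{Bo98}.

March\'e and Wolff \cite{MW16} discovered that $\mo^0$ splits in two. Let
$\varphi$ be an automorphism of $\Gamma$ representing the hyperelliptic
involution. Define $\mo^0_+$ (resp.\ $\mo^0_-$) as the set of
$[\rho]\in\mo^0$ such that $\rho\circ\varphi$ is conjugate to $\rho$ by an
isometry of the hyperbolic plane which preserves (resp.\ reverses) the
orientation. The following statements are Proposition 1.1 and Theorems 1.4
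and 1.5 of \cite{MW16}. Our purpose is to give new proofs of the two theorems.

\begin{proposition}\label{split}
The sets $\mo^0_+$ and $\mo^0_-$ form a partition of $\mo^0$ into
$\mcg(\Sigma)$-invariant open sets.
\end{proposition}

\begin{theorem}\label{bowditch}
Every representation whose class lies in $\mo^{1}\cup\mo^{-1}\cup\mo^0_-$ has
a non-hyperbolic curve.
\end{theorem}

\begin{theorem}\label{main}
The group $\mcg(\Sigma)$ acts ergodically on each of $\mo^1$, $\mo^{-1}$ and
$\mo^0_-$. Moreover $\mo^0_-$ is connected.
\end{theorem}

The original proof of Theorem \ref{bowditch} uses domination by Fuchsian
representations \cite{DT16,GKW15}, the value of the Bers constant
\cite{Ge11}, and a case analysis in which several inequalities are checked by
computer. Palesi \cite{Pa22} found another proof in Euler class $\pm1$. It is
the closest to ours, and rests on his bounds for the smallest trace of a simple
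curve on surfaces of low complexity. In Euler class $0$, Lin \cite{Li26}
recently answered Bowditch's question in every genus, using harmonic maps and
surgery on developing maps.

To pass from Theorem \ref{bowditch} to Theorem \ref{main}, March\'e and Wolff
use generators of the cotangent space by trace functions, the curve complex,
and Goldman's connectedness theorems. This also gives a criterion for
ergodicity in higher genus, through which Lin \cite{Li26} and Wan \cite{Wa26}
prove Goldman's conjecture in genus $g\geq3$ for $|\eu|\le g-1$. We do not
discuss that criterion, nor the set $\mo^0_+$, which is treated in
\cite{MW19}.

Our proofs use none of these tools, and consist mostly of computations with
$2\times2$ matrices. Suppose that all simple curves are hyperbolic, and let
$t$ be the trace of the separating curve $[a,b]$. We choose good generators in
each handle and perform one Dehn twist across the two handles. A trace
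identity, Formula \eqref{key}, shows that $|t|$ drops by more than $7$. This
cannot be repeated forever, which proves Theorem \ref{bowditch}. Next, on the
set where $a$ is elliptic, we show that an invariant function depends only on
the images of $a'$ and $b'$. The same Dehn twist then forces it to be constant.

Several ideas are borrowed. Lemma \ref{markoff} is the classical trace
reduction on the one-holed torus \cite{Bo98,Go03,Pa22}. Replacing a Dehn twist
by a circle action is the method of \cite{Go97,GX11}, and working in the fibres
of the commutator map goes back to Pickrell and Xia \cite{PX02}. Twisting along
an elliptic curve to produce other elliptic curves, and the plan of deducing
Theorem \ref{main} from Theorem \ref{bowditch}, come from \cite{MW16}.

Section \ref{prelim} fixes notation and lists the standard facts that we use.
Proposition \ref{split} is proved in Section \ref{zero}, Theorem
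\ref{bowditch} in Section \ref{search}, and Theorem \ref{main} in Section
\ref{ergo}.

\section{Reminders and preliminaries}\label{prelim}

\subsection{Notation}
A representation is written as the quadruple $\rho=(A,B,A',B')$ of images of
the generators. We use the same letter for an element of $G$ and for a lift to
$\mathrm{SL}_2(\R)$. Commutators do not depend on the lifts, and we set
\[
C=[A,B]=\eps\,[A',B'],\qquad \eps=\pm1,\qquad t=\tr C .
\]
The Euler class is locally constant, changes sign under orientation-reversing
conjugation, and satisfies $|\eu|\le2$ and $\eps=(-1)^{\eu}$; see \cite{Go88}.

The \emph{traces} of a pair $(A,B)$ are $(x,y,z)=(\tr A,\tr B,\tr AB)$. They
satisfy
\begin{equation}\label{fricke}
\tr[A,B]=x^2+y^2+z^2-xyz-2 .
\end{equation}
For $B=\sm{\alpha}{\beta}{\gamma}{\delta}$ we also have
\begin{equation}\label{comm}
\tr[A,B]=
\begin{cases}
2-(\nu-\nu^{-1})^2\beta\gamma&\text{if }A=\diag(\nu,\nu^{-1}),\\
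2+\gamma^2&\text{if }A=\sm{1}{\pm1}{0}{1}.
\end{cases}
\end{equation}
If $A$ is elliptic, apply the first line in $\mathrm{SU}(1,1)$, with $|\nu|=1$
and $\gamma=\bar\beta$: we get $\tr[A,B]>2$ unless $[A,B]=1$. Hence
$\tr[A,B]<2$ forces $A$ to be hyperbolic. In particular $-1$ is not a
commutator in $\mathrm{SL}_2(\R)$, since a hyperbolic matrix is not conjugate
to its opposite.

\subsection{Moves}
We use the following transformations of $\rep$, which we call \emph{moves}:
\begin{itemize}
\item[-] the \emph{handle moves} $(A,B)\mapsto(A,BA)$ and $(A,B)\mapsto(AB,B)$,
and the same two operations on $(A',B')$;
\item[-] the \emph{swap} $(A,B,A',B')\mapsto(B',A',B,A)$;
\item[-] the \emph{twist}
$\tau(A,B,A',B')=(A,\;A^{-1}A'B,\;A',\;A^{-1}A'B')$.
\end{itemize}
Each comes from an automorphism of the free group on $a,b,a',b'$ which sends
the relator $[a,b][a',b']^{-1}$ to a conjugate of itself. For $\tau$, the
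conjugating element is $a'a^{-1}$. By the Dehn--Nielsen--Baer theorem, the
moves therefore act on $\mo$ as elements of $\mcg(\Sigma)$. Handle moves
preserve $C$, and the swap replaces $t$ by $\eps t$.

Two representations are \emph{equivalent} if they are related by a sequence of
moves and their inverses. Equivalence of pairs is defined likewise, with handle
moves. In any representation equivalent to $\rho$, the elements $A$ and $C$
are images under $\rho$ of essential simple closed curves.

The composition of the two handle moves is $\sigma(A,B)=(B^{-1},BA)$. It
permutes the traces $(x,y,z)$ cyclically, and
\begin{equation}\label{sigma}
\sigma^3(A,B)=(BA)\,(A^{-1},B^{-1})\,(BA)^{-1},\qquad
\sigma^6(A,B)=C^{-1}(A,B)\,C .
\end{equation}

\subsection{Pairs with diagonal commutator}

\begin{lemma}\label{normal}
Let $A,B\in\mathrm{SL}_2(\CC)$ satisfy $[A,B]=C=\diag(\lambda,\lambda^{-1})$
with $\lambda\ne\pm1$. Then
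\[
A_{11}=\lambda A_{22},\qquad B_{22}=\lambda B_{11},\qquad
(AB)_{11}=\lambda(AB)_{22},
\]
and $BA^{-1}B^{-1}=(C-1)^{-1}A\,(C-1)$.
\end{lemma}

\begin{proof}
The matrix $A^{-1}C=BA^{-1}B^{-1}$ has the same trace as $A^{-1}$. So
$\tr(A^{-1}(C-1))=0$, which is the first equality. The next two follow by
applying it to $(B^{-1},BA)$ and $(AB,B)$. We may now write
\begin{equation}\label{form}
A=\begin{pmatrix}\lambda p&q\\ r&p\end{pmatrix},\qquad
A^{-1}C=\begin{pmatrix}\lambda p&-q/\lambda\\ -\lambda r&p\end{pmatrix}.
\end{equation}
The last assertion follows, as $C-1$ is proportional to $\diag(\lambda,-1)$.
\end{proof}

\subsection{Negligible sets}\label{null}
The space $\rep_{ne}$ is a $9$-manifold on which $\mathrm{PGL}_2(\R)$ acts
freely and properly, and the commutator map is a submersion at every
non-commuting pair; see \cite{Go84,Go88}. A subset of $\mo$ is negligible for
the symplectic measure if and only if its preimage in $\rep_{ne}$ is Lebesgue
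negligible.

The set $\rep^*=\{\rho\in\rep: C\ne1\}$ is thus a $9$-manifold, on which the
projections to $(A,B)$ and to $(A',B')$ are submersions. Its complement has
dimension $8$, because commuting pairs form a set of dimension $4$. Call $\rho$
\emph{generic} if, in every equivalent representation, neither $\tr A$ nor $t$
lies in $2\cos(\pi\Q)$. Since $(\tr A)^2$ and $t$ are non-constant analytic
functions of $(A,B)\in G^2$, almost every representation is generic.

\section{The two open sets in Euler class $0$}\label{zero}

\begin{proof}[Proof of Proposition \ref{split}]
Apply $\sigma^3$ in both handles. By \eqref{sigma}, this is a mapping class of
order $2$ acting by $-1$ on homology. It is therefore the hyperelliptic
involution, which is central in $\mcg(\Sigma)$ (see \cite{FM12}), and we take
it as $\varphi$. Centrality shows that $\mo^0_+$ and $\mo^0_-$ are invariant.
They are disjoint and closed because $\mathrm{PGL}_2(\R)$ acts freely and
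properly on $\rep_{ne}$.

Let $[\rho]\in\mo^0$ with $t\neq\pm2$. By Lemma \ref{normal}, the first matrix
of $\sigma^3(A,B)$ is $(C-1)^{-1}A(C-1)$. Applying this also to $\sigma(A,B)$,
and in the second handle, we obtain
\[
\rho\circ\varphi=(C-1)^{-1}\rho\,(C-1),\qquad\text{where }\det(C-1)=2-t .
\]
So $[\rho]\in\mo^0_-$ if $t>2$, and $[\rho]\in\mo^0_+$ if $t<2$. The union of
the two closed sets is thus dense. Hence they cover $\mo^0$, and both are open.
\end{proof}

As $\mo^0_-$ is open and the condition $t\neq\pm2$ is dense, the proof also
shows that, for $[\rho]\in\mo^0$,
\begin{equation}\label{minus}
t>2\ \Longrightarrow\ [\rho]\in\mo^0_-\ \Longrightarrow\ t\ge2 .
\end{equation}

\section{Finding a non-hyperbolic curve}\label{search}

By \eqref{minus}, Theorem \ref{bowditch} is a consequence of the following
statement.

\begin{proposition}\label{descent}
Let $\rho\in\rep$ satisfy $\eps=-1$ or $t\ge2$. Then $\rho$ is equivalent to a
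representation in which $A$ or $C$ is not hyperbolic.
\end{proposition}

\subsection{Good generators in a handle}

\begin{lemma}\label{markoff}
Suppose that all pairs equivalent to $(A,B)$ consist of hyperbolic matrices.
Let $\kappa=\tr[A,B]$, and let $m\ge2$ be the infimum of $|x|$ over these
pairs.
\begin{enumerate}
\item If $\kappa>2$, then some equivalent pair has $xyz<0$, and any such pair
satisfies $|x|,|y|,|z|<\sqrt{\kappa-2}-2$. Moreover $\kappa>18$ and
$4m^2<\kappa+2$.
\item If $\kappa<-18$, then $m^2<-\kappa-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some equivalent pair has $xyz<0$. By \eqref{fricke},
\[
\kappa+2=x^2+y^2+z^2+|xyz| .
\]
The right side is at least $5m^2$. It also exceeds $(|x|+2)^2+4$, and likewise
for $y$ and $z$. This gives all the inequalities in (1).

Suppose instead that $xyz>0$ for all equivalent pairs. We claim that
\[
d=\kappa-2+(m-2)^2(m+1)\le0 .
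\]
Let $u\le v\le w$ be the absolute values of the traces of one of the pairs.
The operation $(A,B)\mapsto(A,BA^{-1})$ changes $(x,y,z)$ into $(x,xy-z,y)$.
Performed after a suitable power of $\sigma$, it replaces $w$ by $w'=uv-w$,
which is positive since the new traces have product $uvw'$. By \eqref{fricke},
\[
(w-v)(v-w')=\kappa+2+(u-2)v^2-u^2\ \ge\ \kappa-2+(u-2)^2(u+1)\ \ge\ d .
\]
If $d>0$, both factors on the left are positive and $w-w'\ge2\sqrt d$. We could
then lower $u+v+w$ by $2\sqrt d$ indefinitely, which is absurd. This proves the
claim.

If $\kappa>2$ then $d>0$, so the first case holds, and (1) follows. If
$\kappa<-18$ the second case holds, and $d\le0$ reads
$m^2(m-3)\le-\kappa-2$. This gives (2) when $m>4$, and (2) is obvious when
$m\le4$.
\end{proof}

The next lemma bounds matrix entries, and not only traces.

\begin{lemma}\label{balance}
Let $(A,B)$ be as in Lemma \ref{markoff}, with
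$[A,B]=C=\diag(\lambda,\lambda^{-1})$ and $\lambda>1$. Put $t=\tr C$ and
$T=\sqrt{t-2}$. Then $T>4$, and some equivalent pair satisfies
\[
|x|<T-2\qquad\text{and}\qquad |A_{12}+A_{21}|\le\sqrt T .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{markoff} we have $T>4$, and we may assume $|x|,|y|,|z|<T-2$. By
Lemma \ref{normal},
\[
|A_{11}B_{11}|=|A_{22}B_{22}|=\frac{|xy|}{t+2}<1,
\]
and the diagonal entries of $AB$ are smaller than $|z|$ in absolute value.
Expanding these two entries, we see that $|A_{12}B_{21}|$ and $|A_{21}B_{12}|$
are less than $|z|+1<T$.

The same holds for each pair $(A_n,B_n)=\sigma^n(A,B)$, $n\in\Z$. Put
$q_n=(A_n)_{12}$ and $r_n=(A_n)_{21}$. From $A_{n+1}=B_n^{-1}$ and
\eqref{sigma} we get
\[
|q_nr_{n+1}|<T,\qquad q_{n+6}=\lambda^{-2}q_n,\qquad r_{n+6}=\lambda^2r_n .
\]
Moreover, by \eqref{form}, $q_nr_n=(\tr A_n)^2/(t+2)-1<0$. In particular
$q_n\neq0$, so $|q_n|$ tends to $\infty$ as $n\to-\infty$ and to $0$ as
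$n\to+\infty$. Choose $n$ with $|q_{n-1}|>\sqrt T\ge|q_n|$. Then
$|r_n|<\sqrt T$. As $q_n$ and $r_n$ have opposite signs, $|q_n+r_n|\le\sqrt T$.
\end{proof}

\subsection{The descent}

\begin{proof}[Proof of Proposition \ref{descent}]
Suppose that $A$ and $C$ are hyperbolic in every representation equivalent to
$\rho$. Up to inversion, any of the four generators can be moved to the first
position, so Lemma \ref{markoff} applies to both handles. After a swap if
necessary, $t>2$. Conjugate $\rho$ so that $C=\diag(\lambda,\lambda^{-1})$ with
$\lambda>1$, and put
\[
T=\sqrt{t-2}>4,\qquad D=\frac{C-1}{T}=\diag(\lambda^{1/2},-\lambda^{-1/2}).
\]

\emph{The second handle.} Its commutator has trace $\eps t$, with $t>18$. By
Lemma \ref{markoff}, after handle moves we have $(\tr A')^2<(t+2)/4$ if
$\eps=1$, and $(\tr A')^2<t-2$ if $\eps=-1$. Lemma \ref{normal} gives
$A'_{11}=\eps\lambda A'_{22}$. So the matrix $M=A'D^{-1}$, of determinant $-1$,
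has diagonal entries $\eps h$ and $-h$, where $h=\lambda^{1/2}A'_{22}$ and
\[
h^2=\frac{(\tr A')^2}{t+2\eps}<
\begin{cases}1/4&\text{if }\eps=1,\\ 1&\text{if }\eps=-1.\end{cases}
\]
The product of its other two entries is $1-\eps h^2>0$. Conjugating $\rho$ by a
diagonal matrix, we make them equal:
\[
M=\begin{pmatrix}\eps h&s\\ s&-h\end{pmatrix},\qquad s^2=1-\eps h^2 .
\]

\emph{The first handle.} Now apply Lemma \ref{balance}, which changes neither
$C$ nor $M$. In the notation \eqref{form}, we obtain $x=(1+\lambda)p$,
$2<|x|<T-2$ and $|q+r|\le\sqrt T$.

\emph{The twist.} Let $t_1=\tr[A,A^{-1}A'B]$ be the value of $t$ at
$\tau(\rho)$. Since $BA^{-1}B^{-1}=D^{-1}AD$ by Lemma \ref{normal},
\[
t_1=\tr(A'BA^{-1}B^{-1}A'^{-1}A)=\tr(MAM^{-1}A).
\]
Put
\[
u=\tr M=(\eps-1)h,\qquad w=\tr(MA)=s(q+r)+(\eps\lambda-1)ph .
\]
The Cayley--Hamilton theorem gives $M^{-1}=M-u$, $\tr((MA)^2)=w^2+2$ and
$\tr(MA^2)=xw-u$. Therefore
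\begin{equation}\label{key}
t_1=2+w^2+u^2-xuw .
\end{equation}

If $\eps=1$, then $u=0$ and $|w|\le\sqrt T+|x|/2<T/2+(T-2)/2=T-1$. So
\[
2\le t_1<2+(T-1)^2<t-7 .
\]
If $\eps=-1$, then $u=-2h$ and $w=s(q+r)-xh$, and \eqref{key} becomes
\[
t_1=2+s^2(q+r)^2-h^2(x^2-4).
\]
As $s^2<2$ and $h^2<1$, we get
\[
7-t<6-(T-2)^2<t_1<2+2T<t-7 .
\]

In both cases $|t_1|<t-7$, and $\tau(\rho)$ satisfies the same hypotheses as
$\rho$. Repeating the argument would make $|t|$ negative, a contradiction.
\end{proof}

\section{Ergodicity}\label{ergo}

Fix a sign $\eps$. Let $\cE$ be the open set of representations in $\rep^*$
which have sign $\eps$ and in which $A$ is elliptic. On $\cE$ we have $t>2$, so
forgetting the first handle defines a submersion
\[
\pi\colon\cE\longrightarrow\cP=\{(A',B')\in G^2:\ \eps\tr[A',B']>2\}.
\]
Theorem \ref{main} follows from three propositions, proved in the three
subsections below.

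\begin{proposition}\label{connected}
The map $\pi$ is onto and has connected fibres. If $\eps=1$, then $\cE$ is
connected and has Euler class $0$. If $\eps=-1$, then $\cE$ has two components,
of Euler classes $1$ and $-1$.
\end{proposition}

\begin{proposition}\label{constant}
Let $f$ be a bounded Borel function on $\rep$, invariant under conjugation by
$G$ and under the moves. Then $f$ is almost everywhere constant on each
component of $\cE$.
\end{proposition}

\begin{proposition}\label{full}
A generic representation of sign $\eps$ whose class lies in
$\mo^{1}\cup\mo^{-1}\cup\mo^0_-$ is equivalent to an element of $\cE$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal N$ be one of $\mo^1$, $\mo^{-1}$, $\mo^0_-$. Take the indicator
function of an invariant Borel subset of $\mathcal N$, lift it to $\rep_{ne}$,
and extend it by $0$ to a function $f$ on $\rep$. By Propositions
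\ref{connected} and \ref{full}, the countably many translates of one component
of $\cE$ cover almost all of the preimage of $\mathcal N$. By Proposition
\ref{constant}, $f$ is almost everywhere constant on that component, hence on
the preimage of $\mathcal N$. This proves ergodicity.

For connectedness, take $\eps=1$. An elementary representation in $\cE$ has no
fixed point in the plane or on its boundary, since $t\ne2$. So it preserves a
geodesic, and each of the non-commuting pairs $(A,B)$ and $(A',B')$ contains a
half-turn. Then $\tr A=0$ and $\tr A'\tr B'=0$, which are conditions of
codimension $2$. Thus $\cE\cap\rep_{ne}$ is connected, and by \eqref{minus} it
projects into one component $\Omega$ of $\mo^0_-$.

Choose generators $A,B$ of a cocompact triangle group, with $A$, $B$ and $AB$
elliptic. The representation $(A,B,A,B)$ lies in $\cE\cap\rep_{ne}$, and so
does its image under each move. Hence every move preserves $\Omega$. By
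Proposition \ref{full}, $\Omega$ has full measure in the manifold $\mo^0_-$, so
there is no other component.
\end{proof}

\subsection{The components of $\cE$}\label{fibres}

\begin{proof}[Proof of Proposition \ref{connected}]
Fix $(A',B')\in\cP$, and conjugate so that
$C=\eps[A',B']=\diag(\lambda,\lambda^{-1})$ with $\lambda>1$. On the fibre of
$\pi$ over this point, $A$ belongs to
\[
\cS=\{A\in G\text{ elliptic}:\ \tr(A^{-1}(C-1))=0\}.
\]
The elements of $\cS$ have the form \eqref{form}, with $(1+\lambda)|p|<2$ and
$qr=\lambda p^2-1<0$. Choosing the lift with $q>0$, we see that $\cS$ is a
connected surface with coordinates $(p,q)$. For $A\in\cS$, the elliptic
matrices $A^{-1}$ and $A^{-1}C$ have the same trace, and their upper right
entries have the same sign. So they are conjugate in $\mathrm{SL}_2(\R)$. The
solutions $B$ of $BA^{-1}B^{-1}=A^{-1}C$ are the elements of $G$ sending the
fixed point of $A$ to that of $A^{-1}C$. The fibre is therefore a circle bundle
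over $\cS$, and is non-empty and connected.

An open surjection with connected fibres induces a bijection between connected
components. We apply this to $\pi$, and then to the projection of $\cP$ to the
coordinate $A'$. Put $A'$ in normal form, write
$B'=\pm\sm{\alpha}{\beta}{\gamma}{\delta}$, and use \eqref{comm}.

If $\eps=1$, then $A'$ ranges over the connected set $G\smallsetminus\{1\}$.
Up to sign, the condition on $B'$ is $\beta>0$, $\alpha\delta<1$ if $A'$ is
hyperbolic, and $\gamma>0$ if $A'$ is parabolic. If $A'$ is elliptic, $B'$ must
avoid the circle centralizing $A'$. Each condition defines a connected set. So
$\cP$ and $\cE$ are connected. As $\cE$ is stable under orientation-reversing
conjugation, its Euler class is $0$.

If $\eps=-1$, then $A'$ ranges over the connected set of hyperbolic elements.
For $A'=\diag(\nu,\nu^{-1})$ with $\nu>1$, the condition is
$\beta\gamma>4/(\nu-\nu^{-1})^2$. It defines two connected subsets of $G$,
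distinguished by the sign of $\alpha\beta$. This sign is unchanged by the
centralizer of $A'$ in $G$, and is reversed by $\diag(1,-1)$. So $\cP$ and
$\cE$ have two components, exchanged by orientation-reversing conjugation.
Their Euler classes are odd and opposite.
\end{proof}

\subsection{Invariant functions on $\cE$}

Let $f$ be as in Proposition \ref{constant}. A smooth vector field $V$ on an
open subset of $\rep^*$ \emph{kills} $f$ if $Vf=0$ in the sense of
distributions. A tangent vector is \emph{neutral} if it is a value of such a
field. The neutral vectors at a point form a linear subspace. If this subspace
is the whole tangent space, then $f$ is killed by a local frame, so it is
almost everywhere constant near that point. The generator of a flow preserving
$f$ almost everywhere kills $f$. A diffeomorphism preserving $f$ almost
everywhere permutes the fields which kill $f$. We write tangent vectors as
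$(\dot A,\dot B,\dot A',\dot B')$.

\begin{lemma}\label{first}
All vectors in $\ker d\pi$ are neutral, and $f=F\circ\pi$ almost everywhere on
$\cE$, for some measurable function $F$ on $\cP$.
\end{lemma}

\begin{proof}
Let $K_\theta(A)$ be the rotation of angle $\theta$ about the fixed point of an
elliptic element $A$. Replacing $B$ by $B_\theta=BK_\theta(A)$ defines a circle
action $\Phi_\theta$ on $\cE$. The move $B\mapsto BA$ acts on almost every
orbit as an irrational rotation, which is ergodic. So $f\circ\Phi_\theta=f$
almost everywhere, for each $\theta$. In the same way, where $B$ is elliptic,
$f$ is preserved by the circle action $A\mapsto AK_\theta(B)$. There $f$ is
killed by the field $V=(AB^\circ,0,0,0)$, where $B^\circ$ is the traceless part
of a local lift of $B$.

Fix $\rho\in\cE$. Whenever $B_\theta$ is elliptic, the field $\Phi_\theta^*V$
is defined near $\rho$, is tangent to the fibres of $\pi$, and kills $f$. At
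$\rho$ it has $\dot A=AB_\theta^\circ$. The lifts of the $B_\theta$ form an
ellipse centred at $0$ in the plane spanned by $B$ and $BA$. The trace vanishes
somewhere on this ellipse, so the ellipse contains two linearly independent
elliptic matrices. The plane does not contain $1$, because $A$ and $B$ do not
commute. Hence the traceless parts of these two matrices are independent.

Together with the generator of $\Phi$, for which $\dot A=0$, we have found
three fields which kill $f$ and form a frame of $\ker d\pi$ near $\rho$. So
$f$ is locally a function of $\pi$, almost everywhere. Since the fibres are
connected, Fubini's theorem gives $F$.
\end{proof}

\begin{lemma}\label{second}
Each fibre of $\pi$ has a dense open subset on which all vectors with
$\dot A'=0$ are neutral.
\end{lemma}

\begin{proof}
Fix $(A',B')\in\cP$, with $C$ and $\cS$ as in Section \ref{fibres}. We have
$\pi\circ\tau=(A',X)$, where $X=A^{-1}A'B'$. Consider the fixed linear form on
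$2\times2$ matrices
\[
\ell(Z)=\tr\bigl(Z\,(A'B')^{-1}(C-1)\bigr).
\]
On the fibre, $\ell(X)=0$ by the definition of $\cS$. Using
$B'A'B'^{-1}A'^{-1}=\eps C^{-1}$, we also find
\[
\ell(A'X-XA')=\tr(A^{-1}Y),\qquad Y=(C-1)A'+\eps A'(C^{-1}-1).
\]
By Lemma \ref{normal} we can write
$A'=\sm{\eps\lambda\delta}{\beta}{\gamma}{\delta}$, and then
\[
Y=(\lambda-1)\begin{pmatrix}(\eps\lambda-1)\delta&(1+\eps)\beta\\
-(1+\eps)\gamma/\lambda&(\eps\lambda-1)\delta/\lambda\end{pmatrix}.
\]
This is not a multiple of $C-1$, whose diagonal entries have opposite signs.
Otherwise we would have $\delta=0$, hence $\tr A'=0$ and $\beta\ne0$, hence
$\eps=-1$; but $A'$ is hyperbolic when $\eps=-1$. So $Z\mapsto\tr(ZY)$ is a
non-zero linear form on the hyperplane $\tr(Z(C-1))=0$. The matrices $A^{-1}$,
for $A\in\cS$, form an open piece of the non-degenerate quadric $\det=1$ in
this hyperplane. Therefore
\begin{equation}\label{transverse}
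\ell(A'X-XA')\ne0
\end{equation}
on a dense open subset of the fibre.

Let $\rho$ satisfy \eqref{transverse}. Then $[A',X]\ne1$, and $-1$ is not a
commutator, so $\tau(\rho)\in\cE$. Let $W$ be the space of tangent vectors at
$\rho$ with $\dot A'=0$, and consider $dX\colon W\to T_XG$. Its kernel is
$\ker d(\pi\circ\tau)$, which is neutral by Lemma \ref{first} at $\tau(\rho)$.
It maps the neutral subspace $\ker d\pi$ onto a plane, since $A\mapsto X$
embeds $\cS$ in $G$, and $\ell$ vanishes on this plane. Finally, conjugating
$\rho$ by the one-parameter group generated by the traceless part of $A'$ gives
a neutral vector in $W$ with $\dot X=A'X-XA'$. By \eqref{transverse}, this is
outside the plane. As $\dim G=3$, neutral vectors span $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constant}]
Applying $\sigma$ in the second handle preserves $\cE$ and $f$, permutes the
fibres of $\pi$, and replaces $A'$ by $B'^{-1}$. So Lemma \ref{second} also
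holds for the vectors with $\dot B'=0$. Since $\pi$ is a submersion, the two
kinds of vectors span the tangent space. Hence every fibre contains a point at
which all vectors are neutral, and $f$ is almost everywhere constant near that
point. Thus $F$ is almost everywhere constant near every point of $\cP$, and
so on each component of $\cP$.
\end{proof}

\subsection{Almost every orbit meets $\cE$}

\begin{proof}[Proof of Proposition \ref{full}]
By Proposition \ref{descent} and genericity, we may assume that $A$ or $C$ is
elliptic of infinite order. If $A$ is elliptic we are done, since $t\neq2$.

If $C$ is elliptic, then $\eps=-1$ by \eqref{minus}. Diagonalize
$C=\diag(\lambda,\lambda^{-1})$ over $\CC$, where $|\lambda|=1$ and $\lambda$
is not a root of unity. Lemma \ref{normal} gives $A'_{11}=-\lambda A'_{22}$ and
$B_{22}=\lambda B_{11}$. So the diagonal terms cancel in the following trace:
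\[
\tr(A'C^{-n}BC^n)=A'_{12}B_{21}\lambda^{2n}+A'_{21}B_{12}\lambda^{-2n}.
\]
This sequence is real, so it equals $\operatorname{Re}(\zeta\lambda^{2n})$ for
some $\zeta\in\CC$, and it comes arbitrarily close to $0$. By \eqref{sigma},
after applying a power of $\sigma^6$ in the first handle, $A'B$ is elliptic.
The twist $\tau$, followed by the move $(A,B)\mapsto(AB,B)$, puts $A'B$ in the
first position. The resulting representation is generic, so it lies in $\cE$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo98} B.~H. Bowditch, \emph{Markoff triples and quasi-Fuchsian
groups}, Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem{DT16} B.~Deroin and N.~Tholozan, \emph{Dominating surface group
representations by Fuchsian ones}, Int. Math. Res. Not. (2016), 4145--4166.

\bibitem{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

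\bibitem{Ge11} M.~Gendulphe, \emph{Constante de Bers en genre $2$}, Math. Ann.
\textbf{350} (2011), 919--951.

\bibitem{Go84} W.~M. Goldman, \emph{The symplectic nature of fundamental groups
of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{Go88} W.~M. Goldman, \emph{Topological components of spaces of
representations}, Invent. Math. \textbf{93} (1988), 557--607.

\bibitem{Go97} W.~M. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of
Math. \textbf{146} (1997), 475--507.

\bibitem{Go03} W.~M. Goldman, \emph{The modular group action on real
$\mathrm{SL}(2)$-characters of a one-holed torus}, Geom. Topol. \textbf{7}
(2003), 443--486.

\bibitem{Go06} W.~M. Goldman, \emph{Mapping class group dynamics on surface
group representations}, in Problems on mapping class groups and related topics,
Proc. Sympos. Pure Math. \textbf{74}, Amer. Math. Soc., 2006.

\bibitem{GX11} W.~M. Goldman and E.~Z. Xia, \emph{Ergodicity of mapping class
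group actions on $\mathrm{SU}(2)$-character varieties}, in Geometry, rigidity,
and group actions, Univ. Chicago Press, 2011.

\bibitem{GKW15} F.~Gu\'eritaud, F.~Kassel and M.~Wolff, \emph{Compact anti-de
Sitter $3$-manifolds and folded hyperbolic structures on surfaces}, Pacific J.
Math. \textbf{275} (2015), 325--359.

\bibitem{Li26} Y.~Lin, \emph{Goldman's ergodicity conjecture and branched
developing maps}, arXiv:2611.20374.

\bibitem{MW16} J.~March\'e and M.~Wolff, \emph{The modular action on
$\mathrm{PSL}_2(\R)$-characters in genus $2$}, Duke Math. J. \textbf{165}
(2016), 371--412; arXiv:1309.3553.

\bibitem{MW19} J.~March\'e and M.~Wolff, \emph{Six-point configurations in the
hyperbolic plane and ergodicity of the mapping class group}, Groups Geom. Dyn.
\textbf{13} (2019); arXiv:1509.02290.

\bibitem{Pa22} F.~Palesi, \emph{Trace systoles and sink constants},
arXiv:2201.09088.

\bibitem{PX02} D.~Pickrell and E.~Z. Xia, \emph{Ergodicity of mapping class
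group actions on representation varieties, I. Closed surfaces}, Comment. Math.
Helv. \textbf{77} (2002), 339--362.

\bibitem{Wa26} X.~Wan, \emph{Ergodicity of the mapping class group action on
components with small nonzero Euler number}, arXiv:2611.34353.

\end{thebibliography}

\end{document}
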